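# Topological consistency below the coverage threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the persistent homology of a density or regression function can be estimated from a sample that is too sparse to estimate the function. If $N$ cubes are needed to resolve the function, existing guarantees require about $N\log N$ observations. We show that with $n\le cN$ observations in $\mathbb R^d$, $d\ge3$, the minimax number of wrong bars in the mod 2 barcode of degree $k$ is of order $N(\log(N/n)/\log N)^{\gamma_k}$. Here $\gamma_k=1$ for clusters and voids, and $\gamma_k=1/d$ in every intermediate degree. Thus, for any fixed $\eta>0$, all but $\eta N$ bars can be recovered from a sample that visits a polynomially small fraction of the cubes, and loops are strictly harder to infer than clusters. We apply the result to two problems: (1) the Betti numbers of a level set, with confidence intervals, and (2) the Betti numbers of a manifold, from far fewer points than are needed to cover it.

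## 1. Introduction

Let $f$ be an unknown density or regression function on $\mathbb R^d$, and let $D_L=\{f\ge L\}$. The components of these level sets are the clusters of $f$, and their higher homology records loops and voids. Persistent homology follows these features as $L$ varies and summarizes them in a barcode. The statistical problem is to estimate the barcode, or the Betti numbers of one level set, from $n$ observations.

Bobrowski, Mukherjee and Taylor [5] gave a consistent estimator: the image of $H_*(\hat D_{L+\varepsilon})\to H_*(\hat D_{L-\varepsilon})$, for kernel estimates whose bandwidth $r$ satisfies $nr^d\ge C\log n$. They left rates and confidence intervals open. Rates and confidence sets based on sup-norm estimation appear in [7, 15], and Henneuse [17, 18] obtained rates for functions with jumps. For manifolds, Niyogi, Smale and Weinberger [21] proved a sample size bound, and lower bounds were given in [2, 3].

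These results have a feature in common. Suppose that $N$ cubes are needed to resolve the object. The guarantees begin at $n\approx N\log N$, when the data reach every cube and the object itself can be reconstructed. For exact recovery this is unavoidable, since an empty cube can hide a feature [3].

Two basic questions remain. First, can topology be learned from less data than the function? The authors of [5] pointed in this direction when they noted that their conditions do not force the kernel estimator to be consistent. Second, is higher homology harder to infer than clustering? The rates cited above do not depend on the degree.

We answer both questions in the affirmative by finding the minimax number of wrong bars below the coverage threshold. Put

$$\rho=\frac{\log(eN/n)}{\log N},\qquad \gamma_k=\begin{cases}1,&k=0,\ d-1,\\ 1/d,&0<k<d-1.\end{cases}\tag{1.1}$$

The main result is that this number has order $N\rho^{\gamma_k}$. A barcode can have order $N$ long bars, and getting all but $\eta N$ of them right takes

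$$N^{1-\Theta(\eta)}\ \text{ observations for clusters and voids},\qquad N^{1-\Theta(\eta^d)}\ \text{ in the other degrees}.$$

At these sample sizes almost every cube is empty, and there may be many more features than observations. Since errors are measured against $N$, the result concerns objects with many features, such as porous media. It says nothing about an individual cycle.

The upper bound belongs to the tradition of estimating unseen species by polynomial approximation [23, 24]. Its topological input is the local counting of components from [10] and the near-additivity of Betti numbers over blocks, as in [25]. Elek [14] showed that real Betti numbers can be approximated by inspecting entire neighborhoods of random vertices, an access that independent sampling does not provide.

The closest statistical work is that of Klusowski and Wu [19], on counting the components of a graph from a sampled subgraph. They solve the problem for chordal graphs, and they prove an $N/\log N$ lower bound by comparing one long cycle with two shorter ones. Our lower bound for clusters and voids adapts that comparison. In the other degrees we need a different construction, which hides a matrix of large rank in the level sets by means of algebraic codes.

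Section 2 fixes the topological notation, and Section 3 states the results. Section 4 describes the estimator, and Section 5 lists what remains open. Proofs are in the Appendix.

## 2. Topological preliminaries

### 2.1. Persistent homology

Homology has coefficients in a field $\mathbb F$. Our functions are nonnegative, and we use only positive levels, so every bar ends at level $0$ at the latest. For $a\ge b>0$, the persistent Betti number is

$$\beta_k^{a,b}(f)=\operatorname{rank}\bigl(H_k(D_a)\to H_k(D_b)\bigr).$$

It counts the bars of the barcode $\mathrm{PH}_k(f)$ that contain $[b,a]$. A level is a *homological critical value* unless, in some neighborhood of it, all inclusions of level sets induce isomorphisms.

We write $d_B$ for the bottleneck distance. The stability theorem [9] gives $d_B(\mathrm{PH}_k(f),\mathrm{PH}_k(g))\le\|f-g\|_\infty$ whenever the ranks above are finite for $a>b$. This condition holds for all functions in this paper.

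### 2.2. Counting wrong bars

Fix a precision $\varepsilon\in(0,1)$.

**Definition 2.1.** For a finite barcode $\mathcal B$, let $\mathrm{err}_k(\mathcal B,f)$ be the least number of bars that must be added or deleted to bring $\mathcal B$ within bottleneck distance $3\varepsilon$ of $\mathrm{PH}_k(f)$.

Up to the constant in front of $\varepsilon$, consistency in the sense of [5] means that this number is zero with high probability.

Let $\mathcal B[b,a]$ be the number of bars of $\mathcal B$ containing $[b,a]$. Suppose that $b>4\varepsilon$ and $a-b\ge8\varepsilon$. If $d_B(\mathcal B',\mathrm{PH}_k(f))\le3\varepsilon$, then matching bars shows that $\mathcal B'[b,a]$ lies between $\beta_k^{a+4\varepsilon,b-4\varepsilon}(f)$ and $\beta_k^{a-4\varepsilon,b+4\varepsilon}(f)$. Whenever these two ranks are equal, it follows that

$$\bigl|\mathcal B[b,a]-\beta_k^{a,b}(f)\bigr|\le \mathrm{err}_k(\mathcal B,f).\tag{2.1}$$

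## 3. Statistical model and main results

A *cell* is a closed cube of the grid $r\mathbb Z^d$.

**Definition 3.1.** A function $f:\mathbb R^d\to[0,1]$ is *resolved by $N$ cells* if it vanishes outside a union $\Omega$ of at most $N$ cells, is continuous on $\Omega$, and oscillates by at most $\varepsilon$ on each cell of $\Omega$. We write $\mathcal F_N$ for the class with $\Omega=[0,1]^d$ and $N=r^{-d}$, where $1/r$ is an integer.

No tameness or geometric regularity is assumed. We consider two models, with $r$, $N$ and $\varepsilon$ known.

1. *Density functions.* The points $X_1,\dots,X_n$ are i.i.d. with density $p_{\max}f$, where $p_{\max}$ is a known constant.
2. *Regression functions.* The pairs $(X_i,Y_i)$ are i.i.d., $X_i$ is uniform on $[0,1]^d$, $Y_i\in[0,1]$, and $\mathbb E(Y_i\mid X_i)=f(X_i)$.

Throughout, $0\le k\le d-1$, $N\ge3$, and $\rho,\gamma_k$ are given by (1.1). Constants $c,C>0$ may change from line to line. They depend only on $d$ and $\varepsilon$ unless we say otherwise.

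**Theorem 3.2.** *Let $d\ge2$ and $n\le N$. In either model, and over any field, there is an estimator $\hat{\mathcal B}$ such that for every $f\in\mathcal F_N$,*

$$\mathbb E\,\mathrm{err}_k(\hat{\mathcal B},f)\le CN\rho^{\gamma_k},\qquad \mathbb P\bigl(\mathrm{err}_k(\hat{\mathcal B},f)>CN\rho^{\gamma_k}\bigr)\le CN^{-1/4}.$$

*In the density model, these bounds with $1/d$ in place of $\gamma_k$ can be attained over all functions resolved by $N$ cells, without knowledge of $\Omega$.*

**Theorem 3.3.** *Let $d\ge3$, $\mathbb F=\mathbb F_2$, $\varepsilon\le\varepsilon_0(d)$, $N\ge C$ and $n\le cN$. Consider the regression model, or the density model with $p_{\max}=2$. For every estimator $\hat{\mathcal B}$ there is an $f\in\mathcal F_N$ such that*

$$\mathbb P\bigl(\mathrm{err}_k(\hat{\mathcal B},f)\ge cN\rho^{\gamma_k}\bigr)\ge 2/5.$$

*In regression this holds even if the values $f(X_i)$ are observed exactly.*

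Write $\mathcal R_k=\inf_{\hat{\mathcal B}}\sup_{f\in\mathcal F_N}\mathbb E\,\mathrm{err}_k(\hat{\mathcal B},f)$. This risk is nonincreasing in $n$, so the two theorems give the following.

**Corollary 3.4.** *Take $d,\mathbb F,\varepsilon$ and the model as in Theorem 3.3, and let $N\to\infty$.*

1. *Uniformly over $n\le cN$, we have $\mathcal R_k\asymp N\rho^{\gamma_k}$.*
2. *We have $\mathcal R_k/N\to0$ if and only if $\liminf\log n/\log N\ge1$.*
3. *For each small fixed $\eta>0$, the least $n$ with $\mathcal R_k\le\eta N$ eventually lies between $N^{1-C\eta^{1/\gamma_k}}$ and $N^{1-c\eta^{1/\gamma_k}}$.*

The main idea is as follows. A given pattern of $t$ cells is fully visited with probability about $(n/N)^t$, and it has about $N$ translates. The sample therefore reveals the statistics of patterns of about $1/\rho$ cells.

Such a pattern can follow the shape of a component. Only components with more than $1/\rho$ cells escape, and there are at most $\rho N$ of them. In contrast, linear relations among higher cycles can be spread through a solid block. Cutting space into blocks of $1/\rho$ cells disturbs a fraction $\rho^{1/d}$ of the cells, and Theorem 3.3 shows that no method avoids this loss.

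**Remark.** For $n\ge N$, a rounded histogram has expected error at most $CNe^{-cn/N}$, by Chernoff's bound and Lemma A.1(i). This vanishes at $n=CN\log N$, in agreement with [5], but gives nothing when $n=o(N)$. In that range $f$ cannot be estimated consistently even in $L^1$, and a complex built on the sample has only $o(N)$ vertices.

### 3.1. An application to the homology of a level set

As in [5], we estimate a Betti number by counting the features that persist across a window of levels.

**Theorem 3.5.** *Let $L>8\varepsilon$, and suppose that $f\in\mathcal F_N$ has no homological critical value in $[L-8\varepsilon,L+8\varepsilon]$. With $\hat{\mathcal B}$ from Theorem 3.2, the interval*

$$\hat{\mathcal B}[L-4\varepsilon,L+4\varepsilon]\ \pm\ CN\rho^{\gamma_k}$$

*contains $\beta_k(D_L)$ with probability at least $1-CN^{-1/4}$.*

*Conversely, assume the hypotheses of Theorem 3.3 and $(d,k)\ne(3,1)$. There is a level $L$ at which every estimator of $\beta_k(D_L)$ has error at least $cN\rho^{\gamma_k}$, with probability at least $2/5$, for some such $f$.*

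### 3.2. An application to manifold learning

Let $\mathcal M\subset\mathbb R^d$ be a smooth closed manifold of dimension $m\ge1$ and reach at least $\tau$. We observe $n$ i.i.d. points from a density on $\mathcal M$ with values in $[1/(BV),B/V]$, where $\tau,V,B$ are known. Put $N=V/\tau^m$, which is the order of the number of $\tau$-balls needed to cover $\mathcal M$. The Betti numbers can be of order $N$, and the estimator of [21] uses order $N\log N$ points.

**Theorem 3.6.** *For $n\le N$ there are estimators with*

$$\mathbb E\,|\hat\beta_k-\beta_k(\mathcal M)|\le CN\rho^{1/d}.$$

*In particular, for fixed $\eta$ and large $N$, error $\eta N$ is attained with $N^{1-c\eta^d}$ points. If $d\ge m+3$, $B\ge2$, $N\ge C$ and $n\le cN$, every estimator of $\beta_0(\mathcal M)$ has worst-case expected error at least $cN\rho$. The constants depend only on $d$ and $B$.*

## 4. Computing the estimator

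Index the cells by $v\in\mathbb Z^d$, let $\theta_v$ be the average of $f$ over cell $v$, and put $\lambda=n/(2N)$. We first reduce the data to independent counts

$$\nu_v\sim\mathrm{Poisson}(\lambda\theta_v).$$

In the density model, use a Poisson number of points with mean $\lambda/(p_{\max}r^d)$. This mean is at most $n/2$, because $p_{\max}Nr^d\ge1$. In regression, use a Poisson number of pairs with mean $n/2$, and keep $X_i$ with probability $Y_i$. If more than $n$ observations are requested, which has probability at most $e^{-n/6}$, return the empty barcode.

### 4.1. A one-dimensional illustration

Suppose for a moment that $d=1$ and that $f$ equals $0$ or $1$ on each cell. The number of clusters is then the polynomial $\sum_v\theta_v(1-\theta_{v+1})$. The statistic

$$\sum_v\Bigl(\frac{\nu_v}{\lambda}-\frac{\nu_v\nu_{v+1}}{\lambda^2}\Bigr)$$

is unbiased for it and has variance $O(N/\lambda^2)$. Its error is $o(N)$ as soon as $n\gg\sqrt N$.

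In general, Betti numbers are not local, and thresholding is not a polynomial operation. Lemmas A.1 and A.2 deal with these two difficulties.

### 4.2. The general procedure

Put $t=\lfloor c_0/\rho\rfloor$ for a small constant $c_0\le1/2$. If $t$ is below the constant $t_0$ of the Appendix, return the empty barcode. Otherwise proceed as follows.

1. For each pair $a\ge b$ in $\varepsilon\mathbb Z\cap(0,1]$, take the local rule of Lemma A.1 and its polynomial $\pi_v(\theta)$ from Lemma A.2.
2. Obtain $\hat\pi_v$ from $\pi_v$ by replacing each power $\theta_u^j$ with $\lambda^{-j}\nu_u(\nu_u-1)\cdots(\nu_u-j+1)$. Set $\hat\beta^{a,b}=\sum_v\hat\pi_v$.
3. Give the bar $(b-\varepsilon,a]$ the multiplicity
$$\hat\beta^{a,b}-\hat\beta^{a+\varepsilon,b}-\hat\beta^{a,b-\varepsilon}+\hat\beta^{a+\varepsilon,b-\varepsilon},$$
rounded to the nearest nonnegative integer. Terms with a level outside $(0,1]$ are zero.

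The polynomials $\pi_v$ are translates of one polynomial with at most $e^{Ct}$ terms, and $\hat\pi_v=0$ unless cell $v$ contains an observation. Given the coefficients, the procedure evaluates at most $ne^{Ct}$ monomials. This is polynomial in $n$, and linear at fixed accuracy.

## 5. Conclusion

The coverage threshold $N\log N$ governs exact recovery. For recovering all but $o(N)$ bars, the threshold is $N^{1-o(1)}$, and below it the optimal error depends on the homological degree.

Three cases of the lower bound remain open: dimension two, intermediate degrees in characteristic zero, and $\beta_1$ of a single regular level set in $\mathbb R^3$. The barcode in the last case is covered by Theorem 3.3. Our constants are large, and we have not tested the estimator numerically.

## Appendix: Proofs

### A.1. Some definitions and lemmas

An *array* is a finitely supported map $g:\mathbb Z^d\to\varepsilon\mathbb Z\cap[0,1]$. We identify it with the function whose value at $x$ is the largest $g_v$ among the cells containing $x$. Its level set $P_a$ is the union of the cells with $g_v\ge a$. Fix $k$ and $a\ge b>0$, and write $\beta(g)=\beta_k^{a,b}(g)$.

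A *local rule of depth $t$* is a decision tree, the same at each cell $v$ up to translation. It adaptively reads $t$ distinct entries of $g$ within sup-distance $t$ of $v$. It returns a number $T_v(g)\in[0,C]$, which is zero if $g_v=0$. A rule that reads fewer entries can be padded with unused reads. Let $t_0$ be a sufficiently large constant.

**Lemma A.1.** *Let $t\ge t_0$.*

*(i) Changing one entry of $g$ changes $\beta(g)$ by at most $C$.*

*(ii) There is a local rule of depth $t$ such that $|\beta(g)-\sum_vT_v(g)|\le CNt^{-1/d}$ whenever $g$ has at most $N$ nonzero entries.*

*(iii) For $k\in\{0,d-1\}$, there is a local rule of depth $t$ with error at most $CN/t$ whenever $g$ is supported in a cube of $N$ cells.*

We apply these rules to a random rounding of $\theta$, which is never observed. Fix a smooth even real function $\psi$ on the circle $\mathbb R/2\pi\mathbb Z$, supported in $[-\varepsilon,\varepsilon]$, with $\int\psi^2=1$. Let the variables $U_v$ be independent with density $\psi^2$. Write $\theta_v=\sin^2(\varphi_v/2)$ with $\varphi_v\in[0,\pi]$, and define

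$$g_v=q(\varphi_v+U_v),\qquad q(y)=\varepsilon\lfloor\varepsilon^{-1}\sin^2(y/2)\rfloor.\tag{A.1}$$

Then $|g_v-\theta_v|\le3\varepsilon/2$, and $g_v=0$ whenever $\theta_v=0$.

**Lemma A.2.** *For each local rule of depth $t\ge t_0$ there is a polynomial $\pi_v(\theta)=\sum_jc_j\prod_u\theta_u^{j_u}$, in the entries within distance $t$ of $v$, such that:*

*(i) $|\pi_v(\theta)-\mathbb E\,T_v(g)|\le C/t$ for all $\theta$ with entries in $[0,1]$;*

*(ii) $\sum_j|c_j|\le e^{Ct}$, and every monomial has $j_v\ge1$ and $\sum_uj_u^2\le Ct$.*

Approximating each rounding separately would cost a factor $\log t$ in the degree and spoil the rate. We approximate them jointly, using a squared band-limited kernel as in multivariate Jackson theorems [20]. A similar logarithm is removed for noisy Boolean inputs in [8].

The remaining lemmas concern the lower bound.

**Lemma A.3.** *Suppose that $[0,1]^d$ contains at most $N$ disjoint boxes, each of volume at most $C_1u/N$, where $u\ge4/\rho$ is an integer. Consider two priors on $\mathcal F_N$ under which $\int f=1/2$, $f=1/2$ on the rest of the cube, and the restrictions to different boxes are independent. Assume that the values of $f$ at any $u$ points of one box have the same joint law under both priors.*

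*If $N\ge10$ and $n\le c(C_1)N$, the two laws of the data are within $1/5$ in total variation. This holds for the density $2f$, for Bernoulli responses, and for exact responses.*

Write $[R]=\{1,\dots,R\}$, and call the elements of $[R]^d$ *sites*. A binary matrix is *local* if its rows and columns are both indexed by $[R]^d\times[12d]$, and an entry vanishes unless its two sites are within sup-distance one.

**Lemma A.4.** *For every large $R$ there are local matrices $A(z)$, $z\in\mathbb F_{16}^{[R]^d}$, and two distributions of $z$, such that:*

*(i) the coordinate $z_v$ affects only entries whose row and column are both at site $v$;*

*(ii) any set of at most $cR^d$ coordinates of $z$ has the same law under both distributions;*

*(iii) the rank of $A(z)$ is constant under each distribution, and the two values differ by at least $cR^{d-1}$.*

The proof uses codes whose coordinatewise products have large distance, an idea from multiplicative secret sharing [11]. The parameters $R^{d-1}$ and $R^d$ are those of optimal geometrically local classical codes [4, 6].

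The next lemma turns these matrices into functions. Edelsbrunner and Parsa [13] encoded matrix ranks by Betti numbers. We need an encoding that also preserves locality.

**Lemma A.5.** *Let $d\ge3$ and $\mathbb F=\mathbb F_2$. If $k\in\{0,d-1\}$, an input is a binary string placed at consecutive lattice sites on a line. Otherwise it is a local matrix $A$.*

*Each input determines a $C$-Lipschitz function $f:\mathbb R^d\to[0,1]$ that equals $1/2$ beyond distance $C$ from the sites and has $\int(f-1/2)=0$. For a fixed set of sites, $f(x)$ depends only on the input within distance $C$ of $x$.*

*There are $\kappa=\kappa(d)\in(0,1/2)$ and intervals $I,I'\in\{(\frac12-\kappa,\frac12),(\frac12,\frac12+\kappa)\}$, depending only on $d$ and $k$, with the following property. Restrict $f$ to a box containing the support of $f-1/2$ in its interior. For all $a\in I$ and $b\in I'$ with $a\ge b$, the rank $\beta_k^{a,b}(f)$ equals:*

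*(i) $2$ for a string of even parity and $1$ for a string of odd parity, if $k\in\{0,d-1\}$;*

*(ii) $\dim\ker A$, if $d\ge4$ and $0<k<d-1$;*

*(iii) $\operatorname{rank}A$, if $(d,k)=(3,1)$.*

*In cases (i) and (ii), $I=I'$ and this interval contains no homological critical value. When several inputs are placed in disjoint boxes, the ranks add.*

### A.2. Proving the theorems

**Proof of Theorem 3.2.** Take $g$ as in (A.1), independent of the data. Every realization satisfies $\|g-f\|_\infty<3\varepsilon$. By stability,

$$\mathrm{err}_k(\hat{\mathcal B},f)\le\bigl|\hat{\mathcal B}\,\triangle\,\mathrm{PH}_k(g)\bigr|,\tag{A.2}$$

where the symmetric difference counts multiplicities.

The barcode of $g$ has at most $3^dN$ bars, so the empty barcode has error at most $CN$. This settles the case $t<t_0$, in which $\rho\ge c$. Otherwise $\rho\le1/2$ and $n\ge\sqrt N$. The event that more than $n$ observations are requested is then negligible in both bounds.

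Fix $a\ge b$, and write $(\nu)_j$ for the falling factorial. If $\nu$ is Poisson with mean $x\le1$, then $\mathbb E(\nu)_j=x^j$ and

$$\mathbb E(\nu)_j^2=\sum_{i=0}^j\binom ji^2i!\,x^{2j-i}\le4^jj!\le e^{3j^2}.$$

Hence $\mathbb E\hat\pi_v=\pi_v(\theta)$, and Lemma A.2(ii) gives $\mathbb E\hat\pi_v^2\le(e/\lambda)^{Ct}$.

Every monomial of $\pi_v$ contains $\theta_v$, so $\hat\pi_v=0$ for cells outside $\Omega$. Terms at distance more than $2t$ are independent. Since $\log(e/\lambda)\le2\rho\log N$, a small enough $c_0$ gives

$$\operatorname{Var}\hat\beta^{a,b}\le N(4t+1)^d(e/\lambda)^{Ct}\le N^{3/2}.$$

Let $\gamma$ be $1/d$ or $1$, according as we use part (ii) or (iii) of Lemma A.1. That lemma and Lemma A.2(i) bound the bias:

$$|\mathbb E\hat\beta^{a,b}-\mathbb E\beta(g)|\le CNt^{-\gamma}+CN/t\le CN\rho^\gamma.$$

Also $\operatorname{Var}\beta(g)\le CN$, by Lemma A.1(i) and the Efron–Stein inequality. Therefore $|\hat\beta^{a,b}-\beta(g)|$ has mean at most $CN\rho^\gamma+CN^{3/4}$. By Chebyshev's inequality, it exceeds $CN\rho^\gamma+N^{7/8}$ with probability at most $CN^{-1/4}$. Both additional terms are $O(N\rho^\gamma)$, because $\rho\ge1/\log N$.

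The formula in step 3, applied to the ranks of $g$, gives the multiplicities of $\mathrm{PH}_k(g)$ exactly. Rounding at most doubles the distance to a nonnegative integer. So the right side of (A.2) is at most $8\sum_{a,b}|\hat\beta^{a,b}-\beta_k^{a,b}(g)|$, a sum of at most $\varepsilon^{-2}$ terms.

When we use Lemma A.1(ii), no step depends on the shape or location of $\Omega$. This proves the last assertion. $\square$

**Proof of Theorems 3.3 and 3.5.** Under the hypothesis of Theorem 3.5, we have $\beta_k^{L+8\varepsilon,L-8\varepsilon}(f)=\beta_k(D_L)$. Its upper bound follows from (2.1) and Theorem 3.2.

For the lower bounds, put $\varepsilon_0=\kappa/20$ and $u=\lceil4/\rho\rceil$, so that $u\le C\log N$. Rescale the functions of Lemma A.5 so that one lattice step spans a large constant number of cells. Their oscillation on each cell is then at most $\varepsilon$. Their values at $u$ points depend on the input at no more than $Cu$ sites.

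If $k\in\{0,d-1\}$, take strings whose length is a large multiple of $u$. Under one prior they are uniform among the even strings, and under the other among the odd strings. Any proper subset of the bits has the same law in both cases. The rank in Lemma A.5 differs by one.

If $0<k<d-1$, take the two distributions of Lemma A.4, with $R=\lceil C'u^{1/d}\rceil$ and $C'$ large. Values at $u$ points again have the same law. The rank in Lemma A.5 now differs by at least $cu^{1-1/d}$.

In either case one input occupies a box of volume at most $Cu/N$. For large $N$, between $cN/u$ and $N$ such boxes fit disjointly in the unit cube. Fill them independently. The resulting priors satisfy the hypotheses of Lemma A.3. For $a\in I$ and $b\in I'$ with $a\ge b$, the rank $\beta_k^{a,b}(f)$ is constant under each prior, and the two values differ by

$$\Delta\ge cNu^{-\gamma_k}\ge cN\rho^{\gamma_k}.$$

An estimator of this rank defines a test between the priors. By Lemma A.3, its error is at least $\Delta/2$ with probability at least $2/5$, for some $f$.

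If $I=I'$, let $L$ be the midpoint of this interval. We have proved the lower bound in Theorem 3.5, and (2.1) with $a=L+4\varepsilon$, $b=L-4\varepsilon$ gives Theorem 3.3. If $(d,k)=(3,1)$, apply (2.1) with $a$ and $b$ the midpoints of $I$ and $I'$. $\square$

**Proof of Theorem 3.6.** Rescale so that $\tau=1$. Let $\mu$ be the sampling measure and $\mathcal M^s$ the closed $s$-neighborhood of $\mathcal M$. We use two standard consequences of the reach bound [1, 21]. For $s<1$, the set $\mathcal M^s$ deformation retracts onto $\mathcal M$. For $x\in\mathcal M$ and $s\le1/4$, the volume of $\mathcal M\cap B_s(x)$ is between $cs^m$ and $Cs^m$.

It follows that every unit ball has mass at most $C/N$, and that $CN$ unit balls cover $\mathcal M$. For a small constant $\delta$, put

$$F(x)=N\int\Bigl[(1-8|x-y|)_++\delta(1-2|x-y|)_+\Bigr]\mu(dy).$$

Add to each observation independent noise with density proportional to this kernel. The resulting density is a known multiple of $F$. The function $F$ is bounded by $C$, is $C$-Lipschitz, and vanishes outside $\mathcal M^{1/2}$. Moreover,

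$$F\ge c_1\text{ on }\mathcal M,\qquad F\ge c_2\delta\text{ on }\mathcal M^{1/8},\qquad F\le C\delta\text{ outside }\mathcal M^{1/8}.$$

Choose $\delta$ so that $C\delta<c_1/2$. For $a\in(c_1/2,c_1)$ and $b\in(0,c_2\delta)$,

$$\mathcal M\subset\{F\ge a\}\subset\mathcal M^{1/8}\subset\{F\ge b\}\subset\mathcal M^{1/2}.$$

We now use the sandwich argument of [5]. The map between the two level sets factors through $H_k(\mathcal M^{1/8})$, and the isomorphism $H_k(\mathcal M)\to H_k(\mathcal M^{1/2})$ factors through that map. Hence $\beta_k^{a,b}(F)=\beta_k(\mathcal M)$.

Take $\varepsilon$, and then $r$, to be small constants. The function $F/C$ is resolved by $CN$ cells. The last part of Theorem 3.2 and (2.1) give the upper bound.

For the lower bound, take the closed braids in $\mathbb R^3$ from the proof of Lemma A.5, with strings of length $u+1$, where $u=\lceil4/\rho\rceil$. Make the pieces smooth, give the straight and crossed pieces equal length, and scale by a constant so that the reach is at least one. Let $\mathcal M$ be the product of a union of well-separated braids with the unit sphere $S^{m-1}$. Choose the number of braids, of order $N/u$, so that the volume lies in $[V/2,V]$. Let $\mu$ be uniform.

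An observation can be drawn by choosing a piece, with probabilities that do not depend on the bits, and then choosing a point in that piece. It therefore depends on at most one bit. By the union bound in the proof of Lemma A.3, no braid receives more than $u$ observations, except with probability $1/N$. Outside this event the even and odd priors give the same law, while $\beta_0(\mathcal M)$ differs by at least $cN/u\ge cN\rho$. $\square$

### A.3. Proving the lemmas

**Proof of Lemma A.1.** (i) In terms of cubical cycles and boundaries,

$$\beta(g)=\dim\bigl(Z_k(P_a)+B_k(P_b)\bigr)-\dim B_k(P_b).$$

Changing one entry adds or removes at most $3^d$ faces in each level set. Each face changes each of the two dimensions by at most one. In particular, $\beta(g)$ is at most $C$ times the number of nonzero entries.

(ii) Let $R$ be the largest integer with $(2R+1)^d\le t$. For a shift $s\in(\mathbb Z/R)^d$, call $v$ a wall cell if $v_i\equiv s_i\pmod R$ for some $i$. The other cells form disjoint closed blocks.

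Setting $g$ to zero on the walls turns $\beta(g)$ into the sum of $\beta(g|_Q)$ over the blocks $Q$. On average over $s$, at most $dN/R$ entries change. By (i), the average error is at most $CN/R$.

Share $\beta(g|_Q)$ equally among the nonzero cells of $Q$. Let $T_v(g)$ be the share of $v$, averaged over $s$. It is bounded by (i), and is determined by the entries within distance $R$ of $v$.

(iii) Put $s=\lfloor ct\rfloor$ with $c$ small. For $k=0$, the rank counts the components of $P_b$ that meet $P_a$. A cell $v$ with $g_v\ge b$ explores its component, stopping if it finds more than $s$ cells. If the component has at most $s$ cells and meets $P_a$, the rule returns the reciprocal of its size. In all other cases it returns zero. At most $N/s$ components are missed.

For $k=d-1$, Alexander duality identifies the rank with that of $\tilde H_0(\mathbb R^d\setminus P_b)\to\tilde H_0(\mathbb R^d\setminus P_a)$. It therefore counts the finite components of $\{v:g_v<a\}$, under adjacency across facets, that contain a cell with $g_v<b$. These components lie in the cube, so at most $N/s$ of them have more than $s$ cells.

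A cell with $g_v\ge a$ explores the component across each of its $2d$ facets, with the same stopping rule. If that component is counted by the rank and has at most $s$ cells, the facet contributes the reciprocal of the component's number of boundary facets. Each such component receives total weight one. Both rules read at most $C(s+1)\le t$ entries. $\square$

**Proof of Lemma A.2.** Put $\psi_t=\psi^{\otimes t}$. By Parseval's identity, the squared Fourier coefficients of $\psi$ form a probability distribution on $\mathbb Z$, all of whose moments are finite. Let $\xi_1,\dots,\xi_t$ be independent with this law, and let $\sigma^2=\mathbb E\xi_1^2>0$.

Let $\Psi$ be the Fourier truncation of $\psi_t$ to the frequencies with $|\xi|^2\le2\sigma^2t$. The fourth moment inequality gives

$$\|\Psi-\psi_t\|_2^2=\mathbb P\Bigl(\sum_i(\xi_i^2-\sigma^2)>\sigma^2t\Bigr)\le C/t^2.$$

For $t\ge t_0$, the function $K=\Psi^2/\|\Psi\|_2^2$ is thus a probability density, and Cauchy–Schwarz gives $\|K-\psi_t^2\|_1\le C/t$. It is even in each variable, and its frequencies satisfy $|\xi|^2\le8\sigma^2t$.

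Given $y\in(\mathbb R/2\pi\mathbb Z)^t$, run the rule at $v$, answering its $i$th read, at a cell $u$, by $q(\varphi_u+y_i)$. Call the output $G(y)$. The cells read are distinct, so $\mathbb E\,T_v(g)=\int G\psi_t^2$. Since $G$ is bounded, the function $\pi(\theta)=\int GK$ is within $C/t$ of this expectation.

We claim that $\pi$ is a polynomial. A leaf of the tree specifies cells $u_1,\dots,u_t$ and answers $\ell_1,\dots,\ell_t$. Its probability under $K$ is

$$\int\prod_i\mathbf 1\{q(y_i)=\ell_i\}\,K(y_1-\varphi_{u_1},\dots,y_t-\varphi_{u_t})\,dy.$$

Expand $K$ in its Fourier series. Since $q$ is even and $K$ is even in each variable, this probability equals

$$\sum_{|\xi|^2\le8\sigma^2t}b_\xi\prod_i\cos(\xi_i\varphi_{u_i}),$$

where $|b_\xi|\le1$ and $b_\xi$ does not depend on $\theta$.

For $j\ge0$, $\cos(j\varphi_u)$ is the $j$th Chebyshev polynomial evaluated at $1-2\theta_u$. Its coefficients in $\theta_u$ have absolute sum at most $6^j$. There are at most $(1+1/\varepsilon)^t$ leaves, and at most $e^{8\sigma^2t}(\sum_{j\in\mathbb Z}e^{-j^2})^t$ frequencies. Hence the coefficients of $\pi$ have absolute sum at most $e^{Ct}$, and every monomial has $\sum_uj_u^2\le8\sigma^2t$.

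Finally, $\mathbb E\,T_v(g)=0$ when $\theta_v=0$, so $|\pi|\le C/t$ there. The polynomial $\pi_v=\pi-\pi|_{\theta_v=0}$ has all the required properties. $\square$

**Proof of Lemma A.3.** Consider the experiment that reveals $40n$ uniform points and the exact values of $f$ at them. Given the points, the two priors yield the same law unless some box contains more than $u$ points. For $n\le cN$, that event has probability at most

$$N\binom{40n}{u}\Bigl(\frac{C_1u}{N}\Bigr)^u\le N\Bigl(\frac{40eC_1n}{N}\Bigr)^u\le N\Bigl(\frac n{eN}\Bigr)^{u/2}=N^{1-u\rho/2}\le\frac1N.$$

Regression data can be simulated from this experiment. For the density model, accept each point $x$ with probability $f(x)$. The expected number of points needed for $n$ acceptances is $2n$, so the simulation fails with probability at most $1/20$ under each prior. The total variation distance is at most $1/N+1/10$. $\square$

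**Proof of Lemma A.4.** For a linear code $\mathcal C$, let $\mathcal C*\mathcal C$ be the span of the coordinatewise products of its words.

*A code on a line.* For every $G=4^i$, Garcia and Stichtenoth [16] construct a curve over $\mathbb F_{16}$ of genus less than $G$ with at least $3G$ rational points. Take the functions whose only pole, of order at most $5G/4$, is at one of these points, and evaluate them at $3G-1$ others.

By Riemann–Roch, this code has dimension at least $G/4$. A nonzero sum of products of two such functions has at most $5G/2$ zeros, so its evaluation has weight at least $G/2-1$. Choose the largest $G$ with $3G\le R$, and pad with zeros. We obtain $\mathcal C\subset\mathbb F_{16}^R$ of dimension at least $cR$, such that $\mathcal C*\mathcal C$ has minimum distance at least $cR$.

*Two indistinguishable forms.* Let $W\subset\mathbb F_{16}^{[R]^d}$ consist of the vectors that are constant along the last axis and belong to $\mathcal C$ along every line parallel to another axis. Thus $W=\mathcal C^{\otimes(d-1)}\otimes\langle\mathbf 1\rangle$, and $\dim W\ge(cR)^{d-1}$. Moreover,

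$$W*W\subset(\mathcal C*\mathcal C)^{\otimes(d-1)}\otimes\langle\mathbf 1\rangle.$$

Minimum distances multiply under tensor products, so $W*W$ has distance at least $c^{d-1}R^d$.

Define a bilinear form on $W$ by $B_z(x,y)=\sum_vz_vx_vy_v$. It vanishes for $z\in Z_0=(W*W)^\perp$. Choose a set of coordinates onto which $W$ projects isomorphically, and let $z^*$ be its indicator. In these coordinates $B_{z^*}$ is the standard form. So $B_z$ is nondegenerate for every $z\in Z_1=z^*+Z_0$.

Take the uniform distributions on $Z_0$ and $Z_1$. The space $Z_0$ projects onto any set of fewer than $c^{d-1}R^d$ coordinates, since otherwise that set would support a nonzero word of $Z_0^\perp=W*W$. These coordinates are therefore uniform under both distributions, which proves (ii).

*Local equations for $W$.* Let $(w_{ij})$ be an $R\times R$ matrix with kernel $\mathcal C$. At each site introduce variables $x_v,s_v^1,\dots,s_v^{d-1}$, with $s^i_v=0$ outside $[R]^d$. Impose

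$$
\begin{aligned}
x_{v+e_d}&=x_v&&(v_d<R),\\
s_v^i&=s^i_{v-e_i}+w_{v_dv_i}x_v&&(i<d),\\
s_v^i&=0&&(i<d,\ v_i=R).
\end{aligned}
$$

In the layer $v_d=j$, the partial sums $s^i$ enforce the $j$th parity check on each line. All layers carry the same vector $x$, so every check is enforced. If $H$ is the matrix of this system, then $(x,s)\mapsto x$ is an isomorphism from $\ker H$ onto $W$. Each site has $d$ variables and at most $2d$ equations, which involve only adjacent sites.

*The matrix.* Let $\Lambda_z$ be diagonal, with entry $z_v$ at $x_v$ and zero at the variables $s_v^i$. Put

$$\tilde A(z)=\begin{pmatrix}\Lambda_z&H^T\\H&0\end{pmatrix}.$$

A vector $y$ extends to a kernel vector $(y,y')$ exactly when $y\in\ker H$ and $\Lambda_zy\in\operatorname{Im}H^T=(\ker H)^\perp$. This says that $y$ corresponds to an element of the radical of $B_z$. The extension is unique modulo $\ker H^T$. Hence

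$$\dim\ker\tilde A(z)=\dim\ker H^T+\dim\operatorname{rad}B_z.$$

The last term is $\dim W$ on $Z_0$ and zero on $Z_1$.

Finally, regard $\tilde A(z)$ as an $\mathbb F_2$-linear map. This replaces each entry by a $4\times4$ binary matrix and multiplies the rank by four. Padding with zero rows and columns gives a local matrix $A(z)$ satisfying (i) and (iii). $\square$

**Proof of Lemma A.5.** We first construct polyhedra. Each is a union of bounded pieces from a fixed list, which is $\mathbb Z^d$-periodic and finite up to translation. Whether a piece is used depends only on nearby input.

*Braids.* In a row of unit cubes, run four disjoint polygonal strands from left to right. In the $i$th cube, interchange the first two strands if the $i$th bit is one, which is possible because $d\ge3$. At both ends, join the first strand to the third and the second to the fourth. The resulting polyhedron $X$ has two components for even parity and one for odd parity.

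*Kernels, for $2\le k\le d-2$.* For each row $i$, place a small $k$-simplex near its site, with boundary $\alpha_i$. For each column $j$, place a small polyhedral $k$-sphere $\Sigma_j$ near its site. Keep these objects disjoint. Call $(i,j)$ admissible if their sites are within distance one.

For each admissible pair, take a cone over $\alpha_i$ whose apex is the barycenter of the simplex, slightly displaced in a normal direction. The normal space has dimension at least two, so we can use different directions for different $j$. These cones then meet only along $\alpha_i$.

Join the interior of a $k$-face of each cone to the interior of a $k$-face of $\Sigma_j$ by an arc. Since $k+1<d$, general position makes the arcs disjoint and keeps their interiors away from all other objects. These choices can be made periodically.

If $A_{ij}=1$, remove a small disc from the cone and one from $\Sigma_j$, and join the two boundaries by a thin tube along the arc. This is the piping construction of [22]. If $A_{ij}=0$, omit the cone and the tube.

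Column $j$ thus becomes a connected $k$-manifold whose boundary is the union of the $\alpha_i$ with $A_{ij}=1$. These manifolds meet only along their boundaries. Let $X$ be their union. A mod 2 $k$-cycle of $X$ is a sum of entire manifolds that covers every $\alpha_i$ an even number of times. As $X$ has dimension $k$, we get $H_k(X)\cong\ker A$.

*Linking, for $d=3$.* Place small, well-separated triangles $\alpha_i$ for the rows and $\Sigma_j$ for the columns, regarded as closed curves. Join admissible pairs by disjoint arcs, again periodically. If $A_{ij}=1$, reroute $\alpha_i$ along the arc, once around a meridian of $\Sigma_j$, and back.

Let $X$ be the union of the rerouted curves and $X'$ the union of the $\Sigma_j$. The meridians form a basis of the first homology of the complement of $X'$. In this basis the class of $\alpha_i$ is the $i$th row of $A$. So the inclusion of $X$ into that complement has rank $\operatorname{rank}A$ in degree one.

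*From polyhedra to functions.* Choose a periodic triangulation in which all pieces are subcomplexes. After barycentric subdivisions we may assume the following:

- Every union of pieces is a full subcomplex.
- In the linking construction, the closed stars of the possible vertices of $X$ avoid those of $X'$.
- There is a lattice orbit of spare vertices whose closed stars avoid each other and the closed stars of all vertices of the pieces.

Let $h_x$ be the piecewise linear function equal to one at the vertex $x$ and zero at the other vertices. Put $\chi_X=\sum_{x\in X}h_x$, summing over vertices. By fullness, for $0<s<1$ the set $\{\chi_X\ge s\}$ deformation retracts onto $X$. Likewise, both $\{\chi_X\le s\}$ and the complement of $X$ deformation retract onto $\{\chi_X=0\}$.

To each vertex $x$ assign, periodically, a nearby spare vertex $x^*$, and choose $c_x>0$ with $\int(h_x-c_xh_{x^*})=0$. Put

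$$\tilde\chi_X=\sum_{x\in X}(h_x-c_xh_{x^*}).$$

This function has integral zero, depends locally on the input, and is bounded and Lipschitz with constants depending only on $d$. Choose $\kappa$ so small that the functions below take values in $[0,1]$.

For $k=0$ and for $2\le k\le d-2$, take $f=\frac12+\kappa\tilde\chi_X$, with $X$ the braid or the kernel polyhedron. Every level set with $L\in(\frac12,\frac12+\kappa)$ deformation retracts onto $X$.

For $k=d-1$, and for $k=1$ when $d\ge4$, take $f=\frac12-\kappa\tilde\chi_X$, with $X$ the polyhedron for degree $d-1-k$. For $L\in(\frac12-\kappa,\frac12)$, the inclusion of $D_L$ into the complement of $X$ in the box is a homotopy equivalence. Alexander duality gives $\beta_k(D_L)=\beta_{d-1-k}(X)$.

For $(d,k)=(3,1)$, take $f=\frac12+\kappa(\tilde\chi_X-\tilde\chi_{X'})$, with $I=(\frac12,\frac12+\kappa)$ and $I'=(\frac12-\kappa,\frac12)$. The spare vertices can only add contractible components to $D_a$ or remove interior open balls from $D_b$. Neither change affects $H_1$, so $\beta_1^{a,b}(f)=\operatorname{rank}A$.

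The same arguments apply to disjoint unions of the polyhedra, which proves additivity. $\square$
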